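# DIFFUSION OF KINKS TO ALL ORDERS IN TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**We prove that the diffusion coefficient of an overdamped kink, driven by thermal noise on the whole line, has an asymptotic expansion to all orders in the temperature $T$, and we give a recursion for its coefficients. The result holds for a class of symmetric double wells and for times up to any power of $1/T$. For the $\phi^4$ theory the second order term is reduced to a single integral, with the result $D=(3T/4\Gamma)[1+1.3912\,T+O(T^2)]$. This corrects the published coefficient $1.8164$.**

A kink in a heat bath wanders like a Brownian particle, at a rate modified by its own thermal excitations. Dziarmaga and Zakrzewski [1] expanded the collective coordinate equations in $\sqrt T$ and obtained $D=(3T/4\Gamma)(1+1.8164\,T)$ for the $\phi^4$ kink. Quintero, Sánchez and Mertens [2] applied the same method to the sine-Gordon kink, whose mobility had been studied by Kaup [3]. Lythe and Mertens [4] treated the $\phi^4$ kink within a two-variable ansatz. These calculations are formal. The rigorous results for white noise [5–7] give the leading order of $D$, with the noise or the domain cut off at a large distance. Rigorous expansions to any order exist for the mean speed and shape of fronts [8], for noise smooth enough to keep the perturbation in a Sobolev space.

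Below we expand $D$ to all orders, with error bounds, for the model of [1] without any cutoff. We add to the kink position a polynomial in the excited modes which turns it into a martingale, up to an arbitrarily small drift. Such correctors are a standard device [9], and Xu, Zhao and Zhou [7] used a hierarchy of them to obtain the leading order. The new ingredient is a class of polynomials in which both the drift and the variance can be computed to any order. We then evaluate the $T^2$ term and identify two contributions missing from [1].

## I. EXPANSION OF THE DIFFUSION COEFFICIENT

With Boltzmann's constant set to one, the field equation on the line is

$$\Gamma\partial_t\phi=\partial_x^2\phi-V'(\phi)+\eta,\qquad \langle\eta(t,x)\eta(t',x')\rangle=2T\Gamma\,\delta(t-t')\delta(x-x').\tag{1}$$

We put $\Gamma=1$; it is restored by dividing $D$ by $\Gamma$. The potential is smooth and even, with $V(v)=V'(v)=0$, $V''(v)=m^2>0$ and $V>0$ on $(-v,v)$. We assume that $V''$ is bounded below and that each derivative of $V$ grows at most polynomially. The initial state is the odd increasing kink $F$, with $F''=V'(F)$ and $F(\pm\infty)=\pm v$. Equation (1) then has a unique continuous solution of subexponential growth in $x$ [10].

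We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ product and norm, and

$$\varepsilon=\sqrt T,\qquad M=(F',F'),\qquad U=V''(F),\qquad L=-\partial_x^2+U .$$

**Decay of the excited modes.** The zero mode $F'$ of $L$ has no nodes, so it is the ground state, and it is followed by a gap $\gamma_1>0$. It decays as $e^{-m|x|}$, as do its derivatives. Let $\Pi$ project orthogonally to $F'$, and let

$$S_t=e^{-tL}\Pi,\qquad G=\int_0^\infty S_t\,dt .$$

For a kernel in several variables, $\mathcal D$ denotes the sum of its partial derivatives. There are $\beta\in(0,m)$ and $\gamma>0$ such that, for every $k\ge0$,

$$\sup_z\int|\mathcal D^kS_t(x,z)|\,e^{\beta|x-z|}dx\le C_ke^{-\gamma t},\qquad \sup_{x,z}|\mathcal D^kS_t(x,z)|\le C_k\,t^{-1/2}e^{-\gamma t}.\tag{2}$$

To prove this, use the Feynman–Kac formula for $e^{-tL}$. The derivative $\mathcal D$ translates the whole Brownian bridge and so acts only on $U$. Hence

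$$|\mathcal D^kS_t|\le C_k\left[(1+t)^ke^{t\|U\|_\infty}\,t^{-1/2}e^{-(x-z)^2/4t}+e^{-m|x-z|}\right].$$

This gives (2) for $t\le2$. For $t\geq2$ it gives the bound $C_ke^{At-m|x-z|}$, with $A$ independent of $k$. On the other hand $S_t=e^{-L}S_{t-2}e^{-L}$, and $e^{-L}$ maps $L^2$ to functions with bounded derivatives of all orders, so $|\mathcal D^kS_t|\le C_ke^{-\gamma_1t}$. A weighted geometric mean of these two bounds is $C_ke^{-2\gamma t-2\beta|x-z|}$, which completes the proof.

**Collective coordinates.** As in [1], the position $\xi(t)$ is the continuous root of $(F'(\cdot-\xi),\phi)=0$ with $\xi(0)=0$. We write

$$\phi(t,x+\xi)=F(x)+\varepsilon y(t,x),\qquad (F',y)=0,\qquad j=1-\varepsilon s,\qquad s=\frac{(F'',y)}{M}.$$

The slope of the defining equation at the root is $Mj$. To have $\xi$ defined for all times, we freeze it if $j$ falls to $1/2$ or $|\xi|$ reaches $1+t$.

Fix small $\alpha,\kappa>0$ and put $\|y\|_\alpha=\sup_xe^{-\alpha|x|}|y(x)|$. Let $\tau$ be the first time at which $\xi$ is frozen or $\|y\|_\alpha$ reaches $\varepsilon^{-\kappa}$.

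**Lifetime of the kink.** For every $\nu>0$, with $t_*=T^{-\nu}$,

$$\mathrm{Prob}(\tau\le t_*)=O(T^\infty),\tag{3}$$

meaning that the probability is smaller than any power of $T$.

Put $\delta=\varepsilon^{1-\kappa/2}$ and $\ell=t_*^2$. Let $z$ solve $\partial_tz=z''-z+\eta$ with $z(0)=0$. The Gaussian field $z/\varepsilon$ has bounded variance and uniformly Hölder increments, so its supremum over any unit square has a uniform Gaussian tail. Summing over squares shows that, outside an event of probability $O(T^\infty)$,

$$|z(t,x)|\le\delta\max(1,|x|/\ell)\qquad\text{for all }x\text{ and }t\le t_* .$$

The rest of the argument is deterministic. The field $w=\phi-z$ obeys $\partial_tw=w''-V'(w+z)+z$. Let $\tilde w$ obey the same equation, with $\tilde w(0)=F$ and with $z$ replaced by its truncation $\tilde z$ to $[-\delta,\delta]$.

First consider $\tilde w$, using supremum norms, and write $F_a=F(\cdot-a)$. By the implicit function theorem, a field $F_a+u$ with small $u$ can be rewritten as $F_{a'}+u'$, where $u'\perp F'_{a'}$ and $|a'-a|+\|u'\|\le C_1\|u\|$. By (2) we can choose $t_0$ with $\|S_{t_0}\|\le1/2C_1$.

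Suppose that at some time $\tilde w=F_a+u$, with $u\perp F'_a$ and $\|u\|\le A\delta$. In the frame centred at $a$ we have $\partial_tu=-Lu+O(\delta+u^2)$. By Duhamel's formula $u$ stays $O(A\delta)$ for a time $t_0$. After recentring at the end of this interval its norm is at most

$$A\delta/2+C(\delta+A^2\delta^2),$$

which is below $A\delta$ for large $A$ and small $\delta$. By iteration, $\|\tilde w-F_{a(t)}\|\le C\delta$, where $a(t)$ jumps by $O(\delta)$ at multiples of $t_0$.

Next, $d=w-\tilde w$ obeys $\partial_td=d''+cd+e$, where $c\le-\inf V''$ and

$$e=V'(\tilde w+\tilde z)-V'(\tilde w+z)+z-\tilde z .$$

The source $e$ vanishes for $|x|\le\ell$ and is bounded by a fixed power of $|x|/\ell$, times a constant, elsewhere. Thus $|e|\le Ce^{-\alpha\ell}\cosh\alpha x$, and the maximum principle gives $|d|\le Ce^{Ct-\alpha\ell}\cosh\alpha x$. Since $\ell=t_*^2$ and $|a|\le t_*$, it follows that

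$$\|\phi(t,\cdot+a(t))-F\|_\alpha\le C\delta\qquad(t\le t_*).$$

The defining equation for $\xi$ therefore has exactly one root in a fixed neighbourhood of $a(t)$. This root lies within $O(\delta)$ of $a(t)$ and has $j=1+O(\delta)$. By continuity it is $\xi(t)$. Hence $|\xi|\le C\delta(1+t)$ and $\|y\|_\alpha\le C\varepsilon^{-\kappa/2}$, which proves (3).

**Polynomials in the excited modes.** The field $y$ is not differentiable, yet the moving frame introduces its derivatives. We therefore use kernels which may be singular but are smooth under a common translation of all their arguments. Let $\mathcal P$ be spanned by the constants and the functionals

$$g(y)=\int y(x_1)\cdots y(x_n)\,\mu(dx),$$

where every $\mathcal D^k\mu$, $k\ge0$, is a signed measure with

$$\int e^{\beta\max_i|x_i|}\,|\mathcal D^k\mu|<\infty .\tag{4}$$

If $n\alpha\le\beta$, then $|g(y)|\le C\|y\|_\alpha^n$. The class $\mathcal P$ is closed under three operations:

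- multiplication;
- the translation derivative $Rg=\partial_ag(y(\cdot+a))|_{a=0}$, which replaces $\mu$ by $-\mathcal D\mu$;
- the derivative $\nabla_ug$ in a direction $u=h\,y^k$, where $k\geq0$ and $h$ is smooth and bounded with all its derivatives.

The last operation multiplies $\mu$ by $h$ and then either repeats a variable or integrates it out. Both of these steps commute with $\mathcal D$.

Let $\langle g\rangle_0$ be the centred Gaussian average with covariance $G$. The linearized dynamics has the semigroup $P_tg(y)=\langle g(S_ty+\zeta_t)\rangle$, where $\zeta_t$ is centred Gaussian with covariance $\int_0^{2t}S_u\,du$. Define

$$\mathcal Gg=\int_0^\infty\left[P_tg-\langle g\rangle_0\right]dt .\tag{5}$$

For $g,\tilde g\in\mathcal P$, both $\mathcal Gg$ and $(\nabla\mathcal Gg,\nabla\mathcal G\tilde g)$ belong to $\mathcal P$.

Indeed, by Wick's theorem $P_tg$ is a finite sum of terms in which some variables of $\mu$ are paired by the covariance and the others are propagated by $S_t$. By (2), the covariance and its $\mathcal D$ derivatives are bounded and continuous, and they converge exponentially to those of $G$. After an integration by parts, $\mathcal D$ acts on each term by the Leibniz rule. Moreover,

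$$e^{\beta\max|x_i|}\le e^{\beta\max|z_i|}\prod_ie^{\beta|x_i-z_i|}.$$

So every term with a propagated variable is $O(e^{-\gamma t})$ in each of the norms (4). The fully paired terms add up to $\langle g\rangle_0+O(e^{-\gamma t})$. Finally, in $(\nabla P_tg,\nabla P_{t'}\tilde g)$ two propagators join into $S_{t+t'}$, and its bound $(t+t')^{-1/2}e^{-\gamma(t+t')}$ is integrable over $t$ and $t'$.

**Stochastic equations in the moving frame.** Put $\psi=\varepsilon y$ and $\mathcal N=V'(F+\psi)-V'(F)-U\psi$. Let $h$ be smooth and exponentially decaying, together with its derivatives. The field $\phi$ is a semimartingale in a weighted negative Sobolev space, on which $\xi$ and $(h,\psi)$ are locally smooth functions. Itô's formula therefore applies before $\tau$. Writing $d\xi=b\,dt+\sqrt2\varepsilon(\sigma,dB)$, where $B$ is the cylindrical Wiener process in the moving frame, we get

$$\begin{aligned}d(h,\psi)={}&-(h,L\psi+\mathcal N)\,dt+\sqrt2\varepsilon(h,dB)+(h,F'+\psi')\,d\xi\\&+\varepsilon^2\left[|\sigma|^2(h,F''+\psi'')+2(h,\sigma')\right]dt .\end{aligned}\tag{6}$$

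Derivatives of $\psi$ are understood to act on $h$. For $h=F'$ the left side vanishes, which gives

$$\sigma=-\frac{F'}{Mj},\qquad b=\frac{(F',\mathcal N)}{Mj}-\frac{\varepsilon^3(F''',y)}{M^2j^3}.\tag{7}$$

For $f=\mathcal Gg$ with $g\in\mathcal P$ we then have

$$df=\left[\langle g\rangle_0-g+\mathcal Wf\right]dt+\sqrt2\,(\nabla f+\varepsilon\sigma Rf,\,dB),\tag{8}$$

$$\mathcal Wf=-\frac1\varepsilon\nabla_{\mathcal N}f+b\,Rf+\frac{\varepsilon^2}{Mj^2}R^2f+\frac\varepsilon M\left(\frac1{j^2}-\frac2j\right)\nabla_{F''}f .\tag{9}$$

To justify (8), first take $f$ to be a polynomial in finitely many $(h,y)$ with $h\perp F'$. Equations (6) and (7) give (8), with $\langle g\rangle_0-g$ replaced by $\mathcal L_0f=\Delta f-\nabla_{Ly}f$, the generator of $P_t$. Here $\Delta$ is the trace of the second derivative. By density this extends to kernels which are orthogonal to $F'$ in each variable and whose partial derivatives are integrable with the weight in (4).

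For $\rho>0$ the polynomial $P_\rho f=\int_\rho^\infty[P_tg-\langle g\rangle_0]dt$ has such kernels, and $\mathcal L_0P_\rho f=\langle g\rangle_0-P_\rho g$. As $\rho\to0$, the estimates following (5) show that $P_\rho f\to f$ in all the norms (4) and $\nabla P_\rho f\to\nabla f$ in $L^2$. Also $P_\rho g(y)\to g(y)$ for continuous $y\perp F'$. All terms are bounded before $\tau$, so (8) follows by dominated convergence.

**Diffusion coefficient to all orders.** Taylor expansion of (7) and (9) gives

$$b=\sum_{k\ge2}\varepsilon^kb_k,\qquad \mathcal W=\sum_{k\ge1}\varepsilon^k\mathcal W_k,$$

where $b_k\in\mathcal P$ and each $\mathcal W_k$ maps $\mathcal P$ into itself. Define the formal series $f=\sum_{k\ge2}\varepsilon^kf_k$ by

$$f_k=\mathcal G\Big[b_k+\sum_{i=1}^{k-2}\mathcal W_if_{k-i}\Big],\tag{10}$$

and expand

$$Q=|\nabla f|^2+\frac{\varepsilon^2(1+Rf)^2}{Mj^2}=\sum_{k\ge2}\varepsilon^kQ_k .\tag{11}$$

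Finally set

$$q_k=Q_k+\sum_{i=1}^{k-2}\mathcal W_i\,\mathcal Gq_{k-i},\qquad c_n=M\langle q_{2n+2}\rangle_0 .\tag{12}$$

All the $f_k$, $Q_k$ and $q_k$ lie in $\mathcal P$. Each $c_n$ is thus a finite sum of convergent integrals and depends only on $V$. Since $q_2=1/M$, we have $c_0=1$.

**Theorem.** *Let $D_n=(T/M)(1+c_1T+\dots+c_nT^n)$. For all $n\ge0$ and $\nu,\epsilon_0>0$ there is a constant $C$ such that, for small $T$ and $1\le t\le T^{-\nu}$,*

$$\left|\frac{\langle\xi(t)^2\rangle}{2t}-D_n\right|\le C\left(T^{n+2}+T^{3/2-\epsilon_0}\,t^{-1/2}\right).\tag{13}$$

*The displacement is Gaussian to the same relative accuracy: for each real $\lambda$,*

$$\left|\left\langle e^{i\lambda\xi(t)/\sqrt{2D_nt}}\right\rangle-e^{-\lambda^2/2}\right|\le C_\lambda\left(T^{n+1}+T^{1/2-\epsilon_0}\,t^{-1/2}\right).\tag{14}$$

*Proof.* Truncate $f$ at an order $N\ge2n+2\nu+4$. This does not change $Q_k$ for $k\le N$. Choose $\alpha$ so small that the finitely many polynomials and Taylor remainders which occur are controlled by powers of $1+\|y\|_\alpha$. Before $\tau$, a term of order $\varepsilon^a$ is then $O(\varepsilon^{a-C_N\kappa})$. We write this as $O(\varepsilon^{a-})$, since $\kappa$ can be taken arbitrarily small. Put $\hat t=\min(t,\tau)$.

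Under the reflection $y(x)\to-y(-x)$ the drift $b$ is odd, while $\mathcal W$, $P_t$ and the Gaussian measure are invariant. By induction the bracket in (10) is odd, so its Gaussian average vanishes. By (8) and (10), the drift of $\xi+f(y)$ is therefore $O(\varepsilon^{N+1-})$. Its martingale part $\mathcal M$ has quadratic variation $2\int Q\,dt$, because $\nabla f\perp F'$. Since $f=O(\varepsilon^{2-})$,

$$\xi(\hat t)=\mathcal M(\hat t)+O(\varepsilon^{2-}),\qquad Q\le C\varepsilon^2 .\tag{15}$$

Now apply (8) to $\chi=\sum_{k=3}^N\varepsilon^k\mathcal Gq_k$, noting that $\mathcal Gq_2=0$. By (12) the drift of $\chi$ is

$$\sum_{k=2}^N\varepsilon^k\langle q_k\rangle_0-Q+O(\varepsilon^{N+1-}).$$

The construction is invariant under $(\varepsilon,y)\to(-\varepsilon,-y)$, so $\langle q_k\rangle_0=0$ for odd $k$. Since $\chi=O(\varepsilon^{3-})$, integration over time gives

$$\int_0^{\hat t}Q\,dt'=\hat t\left[D_n+O(T^{n+2})\right]+O(\varepsilon^{3-})+\mathcal M'(\hat t),\tag{16}$$

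where $\mathcal M'$ is a martingale with variance $O(\varepsilon^{6-}t)$.

By (15) and the Cauchy–Schwarz inequality,

$$\langle\xi(\hat t)^2\rangle=2\Big\langle\int_0^{\hat t}Q\,dt'\Big\rangle+O(\varepsilon^{3-}\sqrt t).$$

Insert (16). By (3) and the bound $|\xi|\le1+t$, replacing $\hat t$ by $t$ costs $O(T^\infty)$. This proves (13).

For (14), note that

$$\exp\Big[\frac{i\lambda\mathcal M(\hat t)}{\sqrt{2D_nt}}+\frac{\lambda^2}{2D_nt}\int_0^{\hat t}Q\,dt'\Big]$$

is the terminal value of a bounded martingale with mean one. By (3), (15) and (16), its exponent differs from $i\lambda\xi(t)/\sqrt{2D_nt}+\lambda^2/2$ by at most the right side of (14) in the mean. ∎

For $T^{-2n-2}\le t\le T^{-\nu}$, the error in (13) is $O(T^{n+2})$. Changing the definition of the position by a bounded amount changes the left side by $O(\sqrt{T/t}+1/t)$. Since $\nu$ is arbitrary, the coefficients $c_n$ do not depend on that definition.

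## II. THE SECOND ORDER TERM

The lowest terms of (7) and (9) are

$$b_2=\frac{(U',y^2)}{2M},\qquad \mathcal W_1=-\frac12\nabla_{V'''(F)y^2}-\frac1M\nabla_{F''}.$$

Label the excited modes of $L$ by $a,b$, with eigenvalues $\gamma_a,\gamma_b$, and let $U'_{ab}$ be the matrix elements of $U'$. Then

$$f_2=\tfrac12(y,Ky),\qquad K=\frac1M\int_0^\infty S_tU'S_t\,dt,\qquad K_{ab}=\frac{U'_{ab}}{M(\gamma_a+\gamma_b)} .$$

Equations (11) and (12) give $q_3=2s/M$ and

$$c_1=M\langle|Ky|^2\rangle_0+2\langle Rf_2\rangle_0+3\langle s^2\rangle_0+2\langle\mathcal W_1\mathcal Gs\rangle_0 .$$

These averages are expressed through two numbers,

$$X=\int x\,U'(x)\,G(x,x)\,dx,\qquad Y=\sum_{a,b}\frac{|U'_{ab}|^2}{\gamma_a\gamma_b(\gamma_a+\gamma_b)}>0,$$

where the sums include integrals over the continuum.

The identity $L(xF')=-2F''$ gives $GF''=-xF'/2$, and so $\mathcal Gs=-(xF',y)/2M$. Using $(xF',F'')=-M/2$, we find

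$$\langle s^2\rangle_0=\frac1{4M},\qquad \langle\mathcal W_1\mathcal Gs\rangle_0=\frac{X-1}{4M}.$$

The identity $[\partial_x,L]=U'$ gives $\Pi[\partial_x,G]\Pi=-GU'G$. Therefore

$$\langle Rf_2\rangle_0=\tfrac12\mathrm{tr}\,K[\partial_x,G]=-\frac Y{2M},\qquad \langle|Ky|^2\rangle_0=\mathrm{tr}\,KGK=\frac Y{2M^2},$$

where the last sum was symmetrized in $a$ and $b$. For every admissible potential we obtain

$$c_1=\frac1M\left(\frac14+\frac X2-\frac Y2\right).\tag{17}$$

**The $\phi^4$ kink.** Here $V=\frac12(1-\phi^2)^2$, $F=\tanh x$, $M=4/3$ and $U=4-6\,\mathrm{sech}^2x$. With $n_k=(1+k^2)(4+k^2)$, the normalized excited modes are

$$u_B=\sqrt{3/2}\,\tanh x\,\mathrm{sech}\,x,\qquad u_k=n_k^{-1/2}e^{ikx}\left(3\tanh^2x-1-k^2-3ik\tanh x\right).$$

Their eigenvalues are $3$ and $4+k^2$, and the continuum measure is $dk/2\pi$. Summing $|u_a|^2/\gamma_a$ gives

$$G(x,x)=\tfrac14+\tfrac14\mathrm{sech}^2x-\tfrac{11}{32}\mathrm{sech}^4x,\qquad X=6\left(\tfrac12+\tfrac16-\tfrac{11}{90}\right)=\tfrac{49}{15}.$$

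The matrix elements are of a type familiar from kink quantization [11]. They follow from the Fourier transforms $J_n$ of $\mathrm{sech}^nx$, which satisfy

$$J_1=\frac{\pi}{\cosh(\pi k/2)},\qquad J_2=\frac{\pi k}{\sinh(\pi k/2)},\qquad J_{n+2}=\frac{k^2+n^2}{n(n+1)}J_n .$$

The transform of $\mathrm{sech}^nx\tanh x$ is $ikJ_n/n$. Taking the continuum element between $u_k^*$ and $u_q$, and putting $p=k+q$, we find

$$|U'_{Bk}|^2=\frac{3\pi^2(1+k^2)^3(3+k^2)^2}{32(4+k^2)\cosh^2(\pi k/2)},\qquad |U'_{kq}|^2=\frac{9\pi^2(k^2-q^2)^4(4+k^2+q^2)^2}{16\,n_kn_q\sinh^2(\pi p/2)} .$$

Hence, with integrals over the real line,

$$Y=\frac\pi{32}\int\frac{r(k)\,dk}{\cosh^2(\pi k/2)}+\frac9{64}\int\frac{\Phi(p)\,dp}{\sinh^2(\pi p/2)},\qquad r(k)=\frac{(1+k^2)^3(3+k^2)^2}{(4+k^2)^2(7+k^2)},\tag{18}$$

$$\Phi(p)=\int\frac{(k^2-q^2)^4(4+k^2+q^2)^2\;dk}{(1+k^2)(1+q^2)(4+k^2)^2(4+q^2)^2(8+k^2+q^2)},\qquad q=p-k .$$

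Close the $k$ contour in the upper half plane. The poles are at $\frac12(p+i\sqrt{p^2+16})$, at the pair $i,\,p+i$, and at the pair $2i,\,p+2i$. In this order they contribute

$$\Phi(p)=\frac{64\pi}9\theta(p)+\frac{2\pi}9\,\mathrm{Re}\,r(p-i)+\frac\pi{12}\Lambda(p),$$

where

$$\theta(p)=\frac{144}{(p^4+16p^2+36)\sqrt{p^2+16}},\qquad \Lambda=-\tfrac{11}6p^4+\tfrac{53}2p^2-\tfrac{443}6+\tfrac{77}4\Lambda_1+\tfrac32\Lambda_2,$$

$$\Lambda_1=\frac3{p^2+9}-\frac1{p^2+1},\qquad \Lambda_2=\frac{p^2-9}{(p^2+9)^2}-\frac{p^2-1}{(p^2+1)^2}.$$

As a check, the terms of order $p^0$ and $p^2$ in $\Phi$ cancel, as its definition requires.

The function $r(p-i)$ has a triple zero at $p=0$, so its contour in (18) can be shifted to $p=k+i$. This term then cancels the breather integral exactly.

For the other terms define

$$I[g]=\pi\int\frac{g(p)-g(0)}{\sinh^2(\pi p/2)}\,dp .$$

Then

$$I[p^2]=\tfrac83,\qquad I[p^4]=\tfrac{32}{15},\qquad I[\Lambda_1]=\tfrac{16}9,\qquad I[\Lambda_2]=-\tfrac{128}{27}.$$

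The last two values follow by integrating $(p-i)^{-1}$ and $(p-i)^{-2}$, divided by $\sinh^2(\pi p/2)$, around the strip $-2\le\mathrm{Im}\,p\le0$. Thus $I[\Lambda]=1408/15$ and

$$Y=I[\theta]+\tfrac3{256}I[\Lambda]=I[\theta]+\tfrac{11}{10}.$$

Substitution into (17) gives the exact coefficient

$$c_1=1+\frac{3\pi}4\int_0^\infty\left[1-\frac{144}{(p^4+16p^2+36)\sqrt{p^2+16}}\right]\frac{dp}{\sinh^2(\pi p/2)} .\tag{19}$$

The integrand is even and analytic for $|\mathrm{Im}\,p|<\sqrt7-1$, so the trapezoidal rule converges exponentially. At $p=0,\frac12,1,\dots,4$ its values are

$$0.19279,\ \ 0.14358,\ \ 0.06440,\ \ 0.02058,\ \ 0.00542,\ \ 0.00128,\ \ 0.00029,\ \ 0.00006,\ \ 0.00001 .$$

The integral is $0.16601$, and therefore

$$D=\frac{3T}{4\Gamma}\left[1+1.3912\,T+O(T^2)\right].\tag{20}$$

**Comparison with the earlier prediction.** In our notation, the expression for $c_1$ displayed in [1] is $(\frac34+\frac X2)/M$. We evaluate it as $143/80=1.7875$, slightly below the quoted $1.8164$. It differs from (17) by two terms.

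The first is $-1/2M=-3/8$. It comes from the last term of (9). The noise which moves the frame also acts on the field, and their correlation shifts the mean profile. Applying (12) to $\varepsilon(h,y)$ in place of $Q$ gives the time-averaged deformation, tested against smooth localized $h$:

$$\overline\psi=-\frac T2\,G\left[V'''(F)\,G(x,x)\right]+\frac{T\,xF'}{2M}+O(T^2).$$

The second term is absent from [1].

The other missing term is $-Y/2M\approx-0.021$. In [1] only the $\delta$-function part of the velocity correlation is kept. That part measures the average of $\varepsilon^2/Mj^2$, whose correct coefficient is $(\frac14+\frac X2)/M=113/80$. The regular part has a nonzero time integral of the same order, and it always lowers $D$. In particular $c_1<113/80$, so the disagreement with [1] does not rest on the numerical evaluation of (19).

**The sine-Gordon kink.** For $V=1+\cos\phi$ we have $M=8$, $U=1-2\,\mathrm{sech}^2x$ and $u_k=e^{ikx}(\tanh x-ik)/\sqrt{1+k^2}$. The same steps give

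$$G(x,x)=\tfrac12-\tfrac14\mathrm{sech}^2x,\qquad X=\tfrac53,\qquad |U'_{kq}|^2=\frac{\pi^2(k^2-q^2)^4}{4(1+k^2)(1+q^2)\sinh^2(\pi p/2)} .$$

Doing the $k$ integral by residues, we find

$$Y=\frac\pi{16}\int\left[p^2-8+\frac{16}{\sqrt{p^2+4}}\right]\frac{dp}{\sinh^2(\pi p/2)},$$

and hence

$$c_1=\frac18+\frac\pi{16}\int_0^\infty\left[1-\frac2{\sqrt{p^2+4}}\right]\frac{dp}{\sinh^2(\pi p/2)}\approx0.1343 .$$

The value obtained in [2] is about $0.156$. We have not compared our number with the formal mobility calculation of [3], and we claim no priority for it.

## Conclusions

The diffusion coefficient of an overdamped kink has a complete asymptotic expansion in temperature, given by (10)–(12). The error bound (13) holds for white noise on the infinite line and for times up to any power of $1/T$. The second order term is (17) in general and (19) for the $\phi^4$ theory. We have not evaluated the integrals for $c_2$ and higher coefficients, and we do not claim that the series converges. The multisoliton problem of [1] is not treated here.
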